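\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Forms over power series fields]{A generic Tsen--Lang theorem and uniform lifting for forms over power series fields}
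\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E76, 11D88; Secondary 13B40, 13J05, 14G05}
\keywords{$C_i$ fields, power series in several variables, Tsen--Lang theorem, Weierstrass division, Hensel's lemma, reductions of ideals}

\begin{document}

\begin{abstract}
Let $k$ be algebraically closed of characteristic zero. It is an old question whether $k((x_1,\dots,x_r))$ is a $C_r$ field. We prove that the $C_r$ property holds generically, for every $r$ and with the optimal number of variables: systems of forms of degrees $d_1,\dots,d_s$ in $n$ variables with a nontrivial zero contain an adically dense open set if and only if $n>\sum_j d_j^r$. In that range, the systems without a nontrivial zero form a set of infinite codimension. We also prove a lifting theorem for nonsingular forms in which the required precision does not depend on the approximate solution. It shows that nonsingular forms over $k((x_1,\dots,x_r))$ obey a polynomial bound if and only if all forms over $k((x_1,\dots,x_{r-1}))$ do. We do not settle the question for all forms.
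\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many variables does a form of degree $d$ need in order to have a nontrivial zero, when its coefficients are power series in $r$ indeterminates? For polynomial coefficients over an algebraically closed field $k$, the theorem of Tsen and Lang \cite{Tse36,Lan52} says that $d^r+1$ variables suffice. In other words, $k(x_1,\dots,x_r)$ is a $C_r$ field. The field $k((x_1))$ is $C_1$ by \cite{Lan52}, see also \cite{Gre66}. The corresponding question for
\[
K_r=\Frac R_r,\qquad R_r=k[[x_1,\dots,x_r]],
\]
belongs to the circle of problems surveyed in \cite{Gre69}.

For $r=2$, Weierstrass preparation gives the expected bound for diagonal forms, see \cite{CDLR82} and \cite{CTOP02}. Hu \cite{Hu15} obtained the expected bound for quadratic forms when $r=3$. Izquierdo \cite{Izq18} proved a partial result towards the Kato--Kuzumaki variant for $\CC((x,y))$.

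The argument for $r=1$ truncates the coefficients, solves the truncated equation, and passes to a limit. It works because a solution can be divided by a power of $x_1$ until it is nonzero at the origin. For $r\geq 2$, the solutions of the truncated equations may tend to zero. Strong approximation \cite{Art69} does not prevent this, since Artin functions in several indeterminates need not be linearly bounded \cite{Ron05}.

We give two ways of avoiding the limit. They fall short of proving that $K_r$ is $C_r$. The first gives the optimal bound outside a set of infinite codimension. The second applies to every nonsingular form and removes one indeterminate.

\subsection{}
Let $k$ be algebraically closed of characteristic zero, let $r\geq1$, and write $\fm$ for the maximal ideal of $R_r$. Fix positive integers $n,d_1,\dots,d_s$. Let $\cF$ be the free $R_r$-module of systems $(F_1,\dots,F_s)$, where $F_j$ is a form of degree $d_j$ in $n$ variables. We give $\cF$ the $\fm$-adic topology. A system is \emph{isotropic} if it has a nontrivial common zero in $K_r^n$, and \emph{anisotropic} otherwise.

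\begin{theorem}[Generic Tsen--Lang theorem]\label{th:generic}
\leavevmode
\begin{enumerate}
\item If $n>d_1^r+\dots+d_s^r$, then the isotropic systems contain a dense open subset of $\cF$.
\item If $n\leq d_1^r+\dots+d_s^r$, then the anisotropic systems contain a nonempty open subset of $\cF$.
\end{enumerate}
\end{theorem}

Density alone is the theorem of Tsen and Lang. The point of (1) is openness: one may prescribe the terms of order less than $M$, choose those of order $M$ outside a hypersurface, and then add arbitrary terms of higher order. No nonsingularity is assumed, and the coefficients may generate a field of large transcendence degree.

\subsection{}
The same holds within any algebraic family, however degenerate its members are. Write $x=(x_1,\dots,x_r)$. If $\Phi$ is a system with coefficients in $A[x]$ and $\sigma\colon A\to R_r$ is a homomorphism of $k$-algebras, write $\Phi^\sigma\in\cF$ for the system obtained by applying $\sigma$ and keeping $x$ fixed.

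\begin{theorem}[Algebraic families]\label{th:families}
Suppose that $n>\sum_j d_j^r$. Let $A$ be a finitely generated $k$-algebra which is a domain, and let $\Phi$ be a system of forms of degrees $d_1,\dots,d_s$ in $n$ variables over $A[x]$. There is a nonzero $P\in A$ such that $\Phi^\sigma$ is isotropic for every $k$-algebra homomorphism $\sigma\colon A\to R_r$ with $\sigma(P)\notin\fm$.
\end{theorem}

The condition on $\sigma$ involves only its reduction modulo $\fm$. Applying the theorem to one order after another, we obtain the following bound on the set of possible counterexamples.

\begin{corollary}[Infinite codimension]\label{cor:codim}
Suppose that $n>\sum_j d_j^r$. For every $M\geq0$, the image of the set of anisotropic systems in the affine space $\cF/\fm^M\cF$ lies in a Zariski closed subset of codimension at least $M$.
\end{corollary}

\subsection{}
Our second result has no genericity assumption on the coefficients. A form is \emph{nonsingular} if its partial derivatives have no nontrivial common zero over an algebraic closure.

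\begin{theorem}[Removing an indeterminate]\label{th:transfer}
Let $k$ be any field of characteristic zero, and let $r\geq1$ and $d\geq2$.
\begin{enumerate}
\item If $K_{r-1}$ is $C_i$, then every nonsingular form of degree $d$ over $K_r$ in
\[
n\geq 2(rd+1)^{r-1}d^{\,i+1}
\]
variables is isotropic.
\item If every nonsingular form of degree $d$ in $n$ variables over $K_r$ is isotropic, then so is every form of degree $d$ in $n$ variables over $K_{r-1}$.
\end{enumerate}
Consequently, $K_{r-1}$ is $C_i$ for some $i$ if and only if the number of variables of an anisotropic nonsingular form over $K_r$ is bounded by a polynomial in its degree.
\end{theorem}

Nonsingularity is required only over $K_r$. The form may degenerate in any way along divisors and smaller subvarieties of $\operatorname{Spec}R_r$.

\subsection{}
The proof of Theorem \ref{th:transfer} begins as in \cite{CDLR82}. Given a nonzero $q\in\fm$, Weierstrass division replaces a form $F$ by a form $F_0\equiv F \bmod q$ which is polynomial in $x_r$. One would like to lift a zero of $F_0$ to a zero of $F$. Tougeron's implicit function theorem \cite{Tou72} does so once $q$ is small in terms of that zero. This is circular, since $q$ has to be chosen first.

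Theorem \ref{th:lifting} removes the circularity. We ask that $F_0$ vanish on a polynomial family of vectors, taken from a linear space of families fixed in advance. We then select a member of the family by using a reduction of the ideal generated by its coefficients. For this member, the obstruction to lifting is killed by an element depending only on $F$. The geometric model is the removal of obstructions by attaching free rational curves \cite{KMM92}, but the proof is elementary commutative algebra.

\section{Forms and power series}\label{sec:prelim}

\subsection{Notation and conventions}
Throughout, $k$ is a field of characteristic zero and $r\geq1$. We abbreviate $R=R_r$ and $K=K_r$, and we put $R_0=K_0=k$. The variables of forms are $X=(X_1,\dots,X_n)$. The zero polynomial counts as a form of every degree. For an ideal $\fc$, we write $\fc^{\oplus n}$ for the set of vectors with entries in $\fc$, and $\fc^n$ for its $n$-th power.

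A field $E$ is $C_i$ if every form over $E$ of degree $d\geq1$ in more than $d^i$ variables has a nontrivial zero.

\subsection{The theorems of Tsen, Lang and Nagata}

\begin{theorem}[{\cite{Lan52,Nag57}}]\label{th:LN}
Let $E$ be a $C_i$ field. Then any $s$ forms of degree $d$ over $E$ in more than $sd^i$ variables have a nontrivial common zero. The rational function field $E(y)$ is $C_{i+1}$.
\end{theorem}

We also need Tsen's count for unequal degrees, which we recall.

\begin{lemma}\label{le:tsen}
Let $E$ be algebraically closed. Forms of degrees $d_1,\dots,d_s$ over $E[x]$ in $n>\sum_jd_j^r$ variables have a nontrivial common zero in $E[x]^n$.
\end{lemma}

\begin{proof}
Let $c$ bound the degrees of the coefficients. Look for a zero whose entries have degree less than $D$ in each $x_i$. This gives at most $\sum_j(d_jD+c)^r$ homogeneous equations of positive degree in $nD^r$ unknowns over $E$. For large $D$ there are fewer equations than unknowns, so there is a nontrivial solution.
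\end{proof}

\subsection{Division and reductions}
The following consequence of the Weierstrass division theorem uses only that $k$ is infinite.

\begin{lemma}\label{le:weierstrass}
Let $q\in\fm$ be nonzero. After a linear change of the coordinates $x_1,\dots,x_r$, one has $R=R_{r-1}[x_r]+qR$.
\end{lemma}

\begin{proof}
Choose coordinates with $q(0,\dots,0,x_r)\neq0$ and divide by $q$.
\end{proof}

By a theorem of Northcott and Rees \cite{NR54}, see also \cite[Ch.~8]{HS06}, every ideal $\fa$ in a Noetherian local ring of dimension $r\geq1$ with infinite residue field has a reduction generated by $r$ elements. That is, there are $b_1,\dots,b_r\in\fa$ and an integer $j_0\geq0$ such that
\begin{equation}\label{eq:reduction}
\fa^{j+1}=(b_1,\dots,b_r)\,\fa^j\qquad\text{for all }j\geq j_0.
\end{equation}
For the unit ideal one takes $b_1=\dots=b_r=1$.

\begin{lemma}\label{le:powers}
Assume \eqref{eq:reduction}. Let $e\geq\max(j_0,1)$ and put $\fb=(b_1^e,\dots,b_r^e)$. Then
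\[
\fa^{N+em}=\fb^m\fa^N\qquad\text{for all }m\geq0\text{ and }N\geq er.
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $m=1$. By \eqref{eq:reduction},
\[
\fa^{N+e}=(b_1,\dots,b_r)^{N+e-j_0}\,\fa^{j_0}.
\]
Since $N+e-j_0\geq er$, every monomial of this degree in $b_1,\dots,b_r$ is divisible by some $b_i^e$. Hence $\fa^{N+e}\subseteq\fb\,\fa^N$. The other inclusion follows from $\fb\subseteq\fa^e$.
\end{proof}

\section{Generic isotropy}\label{sec:generic}

In this section $k$ is algebraically closed.

\subsection{Substituting power series for parameters}
We first solve the equations with the parameters regarded as constants. The solution is an identity over an \'etale cover of an open part of the parameter space. Such an identity survives when the parameters are replaced by power series in $x$.

\begin{proof}[Proof of Theorem \ref{th:families}]
Let $E=\Frac A$. By Lemma \ref{le:tsen}, there is a nonzero $\gamma\in\overline E[x]^n$ with $\Phi(\gamma)=0$. Its coefficients lie in a finite extension $E(\theta)$ of $E$. Let $h\in E[Z]$ be the minimal polynomial of $\theta$. It is separable, as the characteristic is zero. Choose a nonzero $P\in A$ such that
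\begin{enumerate}
\item $h$ has coefficients in $A[1/P]$ and its discriminant is a unit there;
\item the ring $A'=A[1/P][\theta]\cong A[1/P][Z]/(h)$ contains every nonzero coefficient of $\gamma$ together with its inverse.
\end{enumerate}

Suppose that $\sigma(P)\notin\fm$. Then $\sigma$ extends to $A[1/P]$. The monic polynomial $h^\sigma\in R[Z]$ has separable reduction modulo $\fm$. Since $k$ is algebraically closed, Hensel's lemma gives a root of $h^\sigma$ in $R$. Thus $\sigma$ extends to $A'$, and then to a homomorphism $A'[x]\to R$ fixing $x$. Applying it to $\Phi(\gamma)=0$ gives
\[
\Phi^\sigma(\gamma^\sigma)=0 .
\]

It remains to check that $\gamma^\sigma\neq0$. Let $\sum_\alpha c_\alpha x^\alpha$ be a nonzero entry of $\gamma$, and let $m$ be the least degree of a monomial occurring in it. The image of this entry is congruent modulo $\fm^{m+1}$ to
\[
\sum_{|\alpha|=m}\sigma(c_\alpha)(0)\,x^\alpha .
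\]
Every nonzero $c_\alpha$ is a unit of $A'$, so its image is a unit of $R$. The displayed polynomial is therefore nonzero.
\end{proof}

\begin{remark}
The mechanism is the one behind the non-uniqueness of coefficient fields in Cohen's structure theorem \cite{Coh46}: series with algebraically independent constant terms can be treated as constants. Completeness is used only through Hensel's lemma. Hence, for $k=\CC$, if $\sigma$ takes values in convergent series, then the zero is convergent too.
\end{remark}

\begin{example}
Let $F_0,G_1,\dots,G_N$ be forms of degree $d$ over $k[x]$ in more than $d^r$ variables. There is a hypersurface in $k^N$ such that $F_0+\sum_l\sigma_lG_l$ is isotropic for all $\sigma_1,\dots,\sigma_N\in R$ whose tuple of constant terms lies outside it. If all $G_l$ are divisible by a high power of a polynomial $g$, then these forms agree with $F_0$ to high order along the divisor $g=0$, where $F_0$ may be arbitrarily degenerate.
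\end{example}

\subsection{Density and codimension}
For $M\geq0$, let $G_1,\dots,G_N\in\cF$ be the systems having a single nonzero component, equal to a monomial $x^\alpha X^\mu$ with $|\alpha|=M$. They generate $\fm^M\cF$ as an $R$-module, and their classes form a basis of $\fm^M\cF/\fm^{M+1}\cF$.

\begin{proof}[Proof of Theorem \ref{th:generic}\,(1)]
Let $F\in\cF$ and $M\geq0$. Let $F_0$ consist of the terms of $F$ of degree less than $M$ in $x$. Apply Theorem \ref{th:families} to
\[
A=k[T_1,\dots,T_N],\qquad \Phi=F_0+\sum_lT_lG_l,
\]
and choose $c\in k^N$ with $P(c)\neq0$. Every member of the open set
\[
F_0+\sum_lc_lG_l+\fm^{M+1}\cF
\]
equals $\Phi^\sigma$ for some $\sigma$ with $\sigma(T_l)\in c_l+\fm$ for all $l$. Hence every member is isotropic. This open set lies in $F+\fm^M\cF$. So the interior of the set of isotropic systems is dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
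Identify $\cF/\fm^M\cF$ with the space of systems whose coefficients are polynomials of degree less than $M$. Let $B_M$ be the Zariski closure of the image of the anisotropic systems. We show $\codim B_M\geq M$ by induction, the empty set having infinite codimension. The case $M=0$ is trivial.

Let $Z$ be an irreducible component of $B_M$. Its preimage in $\cF/\fm^{M+1}\cF$ is $Z'=Z\times\bA^N$. Let $F_Z$ be the tautological system over $k[Z][x]$, and put
\[
A=k[Z']=k[Z][T_1,\dots,T_N],\qquad \Phi=F_Z+\sum_lT_lG_l .
\]
Let $P\in A$ be given by Theorem \ref{th:families}.

Suppose that $F\in\cF$ reduces modulo $\fm^M$ to a point $z\in Z$. Then $F=\Phi^\sigma$ for a homomorphism $\sigma$ whose restriction to $k[Z]$ is evaluation at $z$. The reduction of $\sigma$ modulo $\fm$ is the point of $Z'$ given by $F$ modulo $\fm^{M+1}$. If $F$ is anisotropic, this point is a zero of $P$. Thus $B_{M+1}$ lies in a finite union of proper closed subsets of the irreducible varieties $Z'$. Each $Z'$ has codimension at least $M$, so $\codim B_{M+1}\geq M+1$.
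\end{proof}

\subsection{Optimality}
The classical normic forms of \cite{Lan52} remain anisotropic under small perturbations.

\begin{proof}[Proof of Theorem \ref{th:generic}\,(2)]
Take $n$ distinct variables among the $X_{j,\alpha}$, where $1\leq j\leq s$ and $\alpha\in\{0,\dots,d_j-1\}^r$. Put
\[
F_j=\sum_\alpha x^\alpha X_{j,\alpha}^{d_j},
\]
summing over the chosen variables with first index $j$. Let $M=2r\max_jd_j$. We claim that $F+G$ is anisotropic for every $G\in\fm^M\cF$.

Let $v$ be the monomial valuation on $K$ with $v(x_i)=\omega_i$, where $\omega_1,\dots,\omega_r\in[1,2]$ are linearly independent over $\QQ$. Its value group is $\Gamma=\bigoplus_i\ZZ\omega_i$. Let $\gamma\in K^n$ be nonzero. Let $\mu$ be the least valuation of an entry of $\gamma$, attained at an entry with first index $j$. The nonzero terms of $F_j(\gamma)$ have valuations in distinct classes modulo $d_j\Gamma$. They cannot cancel, so
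\[
v(F_j(\gamma))\leq 2r(d_j-1)+d_j\mu<M+d_j\mu .
\]
The $j$-th component of $G$ takes at $\gamma$ a value of valuation at least $M+d_j\mu$. Hence the $j$-th component of $F+G$ does not vanish at $\gamma$.
\end{proof}

\section{Uniform lifting}\label{sec:lifting}

From now on $k$ is any field of characteristic zero, and $F\in R[X]$ is a form of degree $d\geq2$. For $\gamma\in R^n$, write $J(\gamma)$ for the ideal generated by $\partial_1F(\gamma),\dots,\partial_nF(\gamma)$.

\subsection{A homogeneous Hensel lemma}
The following variant of Tougeron's theorem measures the size of a vector by an ideal $\fc$.

\begin{lemma}\label{le:hensel}
Let $\fc\subseteq R$ be a nonzero ideal, let $\gamma\in\fc^{\oplus n}$, and let $\Delta\in R$ be nonzero. Suppose that
\[
\Delta\,\fc^d\subseteq J(\gamma)\,\fc\qquad\text{and}\qquad F(\gamma)\in\Delta^2\fm\,\fc^d .
\]
Then $F$ has a nontrivial zero in $R^n$.
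\end{lemma}

\begin{proof}
Starting from $\gamma_1=\gamma$, we construct vectors $\gamma_j$ with
\[
\gamma_j-\gamma\in(\Delta\fm\fc)^{\oplus n},\qquad F(\gamma_j)\in\Delta^2\fm^j\fc^d .
\]
Given $\gamma_j$, the first hypothesis provides $\delta\in(\Delta\fm^j\fc)^{\oplus n}$ with $F(\gamma_j)=-\nabla F(\gamma)\cdot\delta$. Put $\gamma_{j+1}=\gamma_j+\delta$. Since $F$ is homogeneous of degree $d$ and $\gamma_j,\delta\in\fc^{\oplus n}$, Taylor expansion gives
\[
F(\gamma_{j+1})\in\bigl(\nabla F(\gamma_j)-\nabla F(\gamma)\bigr)\cdot\delta+\Delta^2\fm^{2j}\fc^d .
\]
The entries of $\nabla F(\gamma_j)-\nabla F(\gamma)$ lie in $\Delta\fm\fc^{d-1}$. Hence $F(\gamma_{j+1})\in\Delta^2\fm^{j+1}\fc^d$.

The $\gamma_j$ converge to a zero $\gamma'$ of $F$. Ideals of $R$ are closed, so $\gamma'-\gamma\in(\Delta\fm\fc)^{\oplus n}$. If $\gamma'=0$, then $J(\gamma)\subseteq\Delta\fm\fc^{d-1}$, because $d\geq2$. The first hypothesis then gives $\Delta\fc^d\subseteq\fm\Delta\fc^d$. As $\Delta\fc^d\neq0$, this contradicts Nakayama's lemma.
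\end{proof}

\subsection{Free families}
Let $t=(t_1,\dots,t_r)$ be new variables, and let $S_m$ be the $k$-vector space of forms of degree $m$ in $t$. Put
\[
V=S_r^{\oplus n},\qquad u=\dim S_{(d-1)r} .
\]
An element $\phi$ of $V\otimes\overline K$ is a family of vectors $\phi(t)$. Each $\partial_iF(\phi(t))$ lies in $S_{(d-1)r}\otimes\overline K$.

\begin{definition}
We call $\phi\in V\otimes\overline K$ \emph{free} if the $n$ forms $\partial_iF(\phi(t))$ span $S_{(d-1)r}\otimes\overline K$.
\end{definition}

We do not require that $F(\phi(t))=0$. The next proof uses restriction to a diagonal, as in Birch's estimate for singular loci \cite{Bir62}.

\begin{lemma}\label{le:free}
Suppose that $F$ is nonsingular over $K$ and that $n\geq u$. There is a $k$-subspace $W\subseteq V$ of dimension $n-u+1$ such that every nonzero element of $W\otimes\overline K$ is free.
\end{lemma}

\begin{proof}
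We work over $\overline K$. The non-free elements form a closed cone $\cN$. It is the union of the cones
\[
\cN_\lambda=\{\phi\mid\lambda(\partial_iF(\phi(t)))=0\text{ for }i=1,\dots,n\},
\]
where $[\lambda]\in\PP^{u-1}$ runs over the nonzero linear functionals on $S_{(d-1)r}$, up to scaling.

Fix $\lambda$. In characteristic zero, the powers $g^{d-1}$ with $g\in S_r$ span $S_{(d-1)r}$. Choose $g$ with $\lambda(g^{d-1})\neq0$. For $y\in\overline K^n$ we have
\[
\lambda\bigl(\partial_iF(g(t)y)\bigr)=\lambda(g^{d-1})\,\partial_iF(y).
\]
Since $F$ is nonsingular, $\cN_\lambda$ meets the $n$-dimensional subspace $g\cdot\overline K^n$ only at the origin. Therefore $\dim\cN_\lambda\leq\dim V-n$. Considering the incidence variety of pairs $(\phi,[\lambda])$, we obtain
\[
\dim\cN\leq\dim V-n+u-1 .
\]
Thus the subspaces of dimension $n-u+1$ meeting $\cN$ only at the origin form a nonempty open subset of the Grassmannian. This subset contains a $k$-point, since $k$ is infinite.
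\end{proof}

\subsection{Choosing a member of a family}
Fix $W$ as in Lemma \ref{le:free}, together with a basis of $W$. Write $R[W]_m$ for the module of forms of degree $m$ on $W$ with coefficients in $R$.

\begin{proposition}\label{prop:uniform}
There is a nonzero $\Delta\in R$ with the following property. For every nonzero $\phi\in W\otimes R$, there are $\beta\in R^r$ and a nonzero ideal $\fc$ such that the vector $\gamma=\phi(\beta)$ satisfies
\[
\gamma\in\fc^{\oplus n}\qquad\text{and}\qquad\Delta\,\fc^d\subseteq J(\gamma)\,\fc .
\]
\end{proposition}

\begin{proof}
We first construct $\Delta$. Let $\psi$ be the generic element of $W$. Expanding the forms $\partial_iF(\psi(t))$ in the monomials $t^\alpha$, with $|\alpha|=(d-1)r$, gives a $u\times n$ matrix with entries in $R[W]_{d-1}$. Its maximal minors lie in $R[W]_{u(d-1)}$. By the choice of $W$, they have no nontrivial common zero over $\overline K$. By the Nullstellensatz, there are an integer $c\geq u(d-1)$ and a nonzero $\Delta\in R$ such that $\Delta\cdot R[W]_c$ lies in the ideal of $R[W]$ generated by these minors.

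By Cramer's rule, the product of a maximal minor with any $t^\alpha$ is a linear combination of the $\partial_iF(\psi(t))$ with coefficients in $R[W]_{(u-1)(d-1)}$. Hence, for each $g\in R[W]_c$ and each $\alpha$, there is an identity
\begin{equation}\label{eq:cramer}
\Delta\,g(\psi)\,t^\alpha=\sum_{i=1}^nh_i(\psi)\,\partial_iF(\psi(t)),\qquad h_i\in R[W]_{c-d+1}.
\end{equation}
Both $\Delta$ and $c$ depend only on $F$ and $W$.

Now let $\phi\in W\otimes R$ be nonzero, and let $\fa$ be the ideal generated by its coordinates. Choose $b_1,\dots,b_r\in\fa$ and $j_0$ as in \eqref{eq:reduction}, and an integer $e\geq\max(j_0,c)$. Put
\[
\beta=(b_1^e,\dots,b_r^e),\qquad \ell=er+1,\qquad\fc=\fa^\ell,
\]
and let $\fb$ be the ideal generated by the entries of $\beta$. The family $\phi$ has degree $r$ in $t$ and coefficients in $\fa$. So $\gamma=\phi(\beta)$ has entries in $\fa\fb^r\subseteq\fc$.

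Substituting $\psi=\phi$ and $t=\beta$ in \eqref{eq:cramer} gives
\[
\Delta\,\fa^c\,\fb^{(d-1)r}\subseteq J(\gamma)\,\fa^{c-d+1}.
\]
Since $\ell\geq c$, we may multiply by $\fa^{\ell+d-1-c}$ to obtain
\begin{equation}\label{eq:almost}
\Delta\,\fa^{\ell+d-1}\,\fb^{(d-1)r}\subseteq J(\gamma)\,\fc .
\end{equation}
Finally, apply Lemma \ref{le:powers} with $N=\ell+d-1\geq er$ and $m=(d-1)r$. We have
\[
N+em=er+d+(d-1)er=d\ell ,
\]
so $\fa^{\ell+d-1}\fb^{(d-1)r}=\fa^{d\ell}=\fc^d$. Thus \eqref{eq:almost} is the required inclusion.
\end{proof}

\begin{theorem}[Uniform lifting]\label{th:lifting}
Let $F\in R[X]$ be a form of degree $d\geq2$ in $n\geq u$ variables which is nonsingular over $K$. There are a $k$-subspace $W\subseteq V$ of dimension $n-u+1$ and a nonzero $\Delta\in R$ with the following property. Suppose that $F_0\in R[X]$ is a form of degree $d$ with $F_0\equiv F\bmod\Delta^2\fm$, and that $F_0(\phi(t))=0$ in $R[t]$ for some nonzero $\phi\in W\otimes R$. Then $F$ is isotropic.
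\end{theorem}

\begin{proof}
Take $W$ and $\Delta$ from Lemma \ref{le:free} and Proposition \ref{prop:uniform}. Given $F_0$ and $\phi$, let $\gamma=\phi(\beta)$ and $\fc$ be as in that proposition. Then $F_0(\gamma)=0$, so
\[
F(\gamma)=(F-F_0)(\gamma)\in\Delta^2\fm\,\fc^d .
\]
Lemma \ref{le:hensel} gives a nontrivial zero of $F$.
\end{proof}

\section{Removing an indeterminate}\label{sec:transfer}

As $\Delta$ is fixed before $F_0$ and $\phi$ are chosen, we can now apply Weierstrass division.

\begin{proof}[Proof of Theorem \ref{th:transfer}]
(1) After clearing denominators, we may assume $F\in R[X]$. Put $u'=\dim S_{dr}$. Then $u\leq u'\leq(rd+1)^{r-1}$, so the hypothesis on $n$ gives
\begin{equation}\label{eq:count}
n-u+1>u'd^{\,i+1}.
\end{equation}
Let $W$ and $\Delta$ be as in Theorem \ref{th:lifting}, and choose a nonzero $q\in\Delta^2\fm$. By Lemma \ref{le:weierstrass}, after a linear change of $x_1,\dots,x_r$ there is a form $F_0$ with coefficients in $R_{r-1}[x_r]$ such that $F_0\equiv F\bmod q$.

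The coefficients of $F_0(\phi(t))$, as a polynomial in $t$, are $u'$ forms of degree $d$ in the $n-u+1$ coordinates of $\phi\in W$. They are defined over $K_{r-1}(x_r)$, which is $C_{i+1}$ by Theorem \ref{th:LN}. By \eqref{eq:count} and the same theorem, they have a nontrivial common zero. Clearing denominators gives a nonzero $\phi\in W\otimes R$ with $F_0(\phi(t))=0$. Theorem \ref{th:lifting} shows that $F$ is isotropic.

(2) Let $H$ be a form of degree $d$ in $n$ variables over $R_{r-1}$, and put
\[
F=H+x_r(X_1^d+\dots+X_n^d).
\]
The pencil spanned by $H$ and the Fermat form has a nonsingular member, and $x_r$ is transcendental over $K_{r-1}$. Hence $F$ is nonsingular over $K_r$. By assumption it has a nontrivial zero $\gamma\in R_r^n$. Divide $\gamma$ by the largest possible power of $x_r$ and set $x_r=0$. The result is a nontrivial zero of $H$.

For the last assertion, one implication is (1). Conversely, a polynomial bound for nonsingular forms over $K_r$ gives the same bound for all forms over $K_{r-1}$, by (2). Any polynomial in $d$ is at most $d^i$ for all $d\geq2$ once $i$ is large enough, and the case $d=1$ is trivial.
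\end{proof}

Theorem \ref{th:transfer} cannot be iterated as it stands, since its hypothesis concerns all forms and its conclusion only nonsingular ones. An extension of part (1) to singular forms would show by induction that $K_r$ is $C_i$ for some $i$ depending on $r$, whenever $k$ is algebraically closed. To obtain $i=r$, one would have to show that the set of infinite codimension in Corollary \ref{cor:codim} is empty. We prove neither statement here.

\end{document}
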